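\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Dual uniform algebras with the approximation property are self-adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a connected complex manifold with a non-constant bounded
holomorphic function. We prove that $H^\infty(M)$ fails the approximation
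property, and even the compact approximation property. More generally, a
uniform algebra that is isomorphic to a dual Banach space has one of these
properties only if it is the algebra of all continuous functions.

We deduce that $C(K)$ is the only uniform algebra on $K$ with the uniform
approximation property. We also show that every weak$^*$ closed unital
subalgebra of $L^\infty$ which is not self-adjoint contains an isometric copy
of the algebra $H^\infty$ of the disc that is the range of a conditional
expectation.
\end{abstract}

\section*{Introduction}

A Banach space $X$ has the approximation property (AP) if its identity is a
limit of finite rank operators, uniformly on compact sets. If compact
operators are allowed in place of finite rank ones, we get the compact
approximation property (CAP). The space $X$ has the uniform approximation
property (UAP) if there are a constant $\lambda$ and a function $k:\N\to\N$
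such that every $n$-dimensional subspace is fixed pointwise by an operator of
norm at most $\lambda$ and rank at most $k(n)$. The UAP passes to the bidual
\cite{LT}, so that
\begin{equation}\label{eq=implications}
X \textrm{ has UAP}\Longrightarrow X^{**} \textrm{ has AP}
\Longrightarrow X^{**} \textrm{ has CAP}.
\end{equation}

The spaces $C(K)$ have the UAP \cite{PR}. Their subalgebras behave in more
varied ways. The disc algebra has a basis \cite{Bochkarev}, while Milne
\cite{Milne} found uniform algebras without the AP. Lindenstrauss
\cite[Questions 7 and 8]{Lindenstrauss} asked whether the algebra $H^\infty$
of bounded holomorphic functions on the unit disc $\D$ has the AP, and whether
the disc algebra has the UAP. For a long time the best result was that of
Bourgain and Reinov \cite{BR}, by which $H^\infty$ has the AP up to a
logarithmic factor. Liu and Shen \cite{LS} have recently answered both
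questions in the negative, and Szwedek \cite{Szwedek} has shown that
$H^\infty$ fails the CAP.

These results carry over to any manifold that retracts holomorphically onto a
disc, such as a ball or a polydisc. An infinitely connected plane domain or a
general Riemann surface has no such retraction, and an abstract uniform algebra
may have no analytic disc in its spectrum. To our knowledge the corresponding
questions were open in this generality. In this paper we settle them for all
manifolds and all uniform algebras.

\begin{thmA}\label{thm=manifold}
Let $M$ be a connected complex manifold on which there is a non-constant
bounded holomorphic function. Then $H^\infty(M)$ does not have the CAP. In
particular it does not have the AP.
\end{thmA}

This is a special case of the next statement. By a \emph{function algebra} on
a compact Hausdorff space $K$ we mean a closed subalgebra of $C(K)$ containing
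the constants. We do not require that it separate points. When it does, it is
a uniform algebra, and it is then self-adjoint if and only if it equals $C(K)$.

\begin{thmA}\label{thm=dual}
Let $A$ be a function algebra which, as a Banach space, is complemented in its
bidual. This holds for instance if $A$ is isomorphic to a dual space. If $A$
has the CAP, then $A$ is self-adjoint.
\end{thmA}

The example of the disc algebra shows that the hypothesis on $A$ cannot be
dropped. Without it we have the following characterization.

\begin{thmA}\label{thm=UAP}
For a function algebra $A$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is self-adjoint;
\item[(ii)] $A$ has the UAP;
\item[(iii)] $A^{**}$ has the CAP;
\item[(iv)] $\ell_\infty(A)$ has the CAP.
\end{enumerate}
\end{thmA}

A complemented subspace of $C(K)$ satisfies (iii). So Theorem \ref{thm=UAP}
contains Kislyakov's solution \cite{Kislyakov} of Glicksberg's problem
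\cite{Glicksberg}, namely that a proper uniform algebra on $K$ is never
complemented in $C(K)$.

The three theorems are proved at the end of section \ref{sec=failure}. The main
point is to find, in any function algebra $A$ that is not self-adjoint, a
sequence $(\phi_n)$ with $\sum_n|\phi_n|\le1$ and
$\dist(\overline{\phi_n},A)\to1$. Functions in the unit ball whose conjugates
are almost at distance $1$ from $A$ go back to Kislyakov's work; see
\cite{Kislyakov} and the survey \cite{GK}. What we add is that they can be
localized, and hence summed. For weak$^*$ closed algebras this gives the
following structure theorem, which is proved in section \ref{sec=copies}.

\begin{thmA}\label{thm=expectation}
Let $A$ be a weak$^*$ closed unital subalgebra of $L^\infty(\Omega,m)$ which is
not self-adjoint. There are $\phi\in A$ with $|\phi|<1$ almost everywhere and a
linear contraction $R:A\to H^\infty$ such that $R1=1$ and
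\[
R\big((g\circ\phi)f\big)=g\,Rf\qquad(g\in H^\infty,\ f\in A).
\]
In particular $g\mapsto g\circ\phi$ is an isometric homomorphism from
$H^\infty$ onto a contractively complemented subalgebra of $A$.
\end{thmA}

For $A=H^\infty(M)$, the function $\phi$ is a holomorphic map $M\to\D$, and $R$
is a substitute for the restriction to a retract. Theorem \ref{thm=manifold}
already follows from Theorem \ref{thm=expectation} and \cite{Szwedek}. For
Theorem \ref{thm=dual} we need to exclude compact operators that are defined
only on a separable subspace. Write $H^\infty_0=zH^\infty$ and
\[
\X=\ell_\infty(H^\infty),\qquad \X_0=\ell_\infty(H^\infty_0).
\]

\begin{thmA}\label{thm=compact}
There are a closed separable subspace $Y\subset\X_0$ and a compact set
$\mathcal K\subset Y$ such that every compact operator $T:Y\to\X$ satisfies
$\sup_{f\in\mathcal K}\|Tf-f\|\ge3/4$.
\end{thmA}

We prove this in full, but the method is not new. It is a variant of the
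construction of Liu and Shen \cite{LS}, to whom we owe the trees labelled by
polynomials over finite fields, the order on their vertices and the lacunary
passage to the circle. Stopping at the first mismatch and the treatment of
compact operators are close to \cite{Szwedek}. The telescoping of averaged
traces behind all these arguments is due to Enflo \cite{Enflo}; see also
\cite{Davie,Szankowski}.

The paper is organized as follows. Section \ref{sec=functions} constructs the
sequence $(\phi_n)$, by a procedure that narrows the range of a function with
values in a strip. In section \ref{sec=copies} we use it to prove Theorem
\ref{thm=expectation} and to factor the inclusion of any separable subspace of
$\X_0$ into $\X$ through $A$. Section \ref{sec=failure} contains the proof of
Theorem \ref{thm=compact}, which does not depend on the earlier sections, and
the deduction of the first three theorems.

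\section{Functions whose conjugates are far from the algebra}
\label{sec=functions}

Throughout this section $A$ is a function algebra on $K$ which is not
self-adjoint. We denote by $A^\perp$ the space of measures on $K$ that
annihilate $A$. Our aim is the following.

\begin{prop}\label{prop=sequence}
There is a sequence $(\phi_n)$ in $A$ such that $\sum_n|\phi_n|\le1$ on $K$ and
$\dist(\overline{\phi_n},A)\to1$.
\end{prop}

The functions $\phi_n$ will live closer and closer to a peak set, which we
choose first.

\begin{lemma}\label{lem=points}
There are $x,y\in K$ and $f_0\in A$ such that $\|f_0\|=f_0(x)=1\ne f_0(y)$, and
$u(x)=u(y)$ for every real-valued $u\in A$.
\end{lemma}

\begin{proof}
Let $\pi:K\to K'$ be the quotient map that identifies the points not separated
by the real-valued functions in $A$. By the Stone--Weierstrass theorem,
$C(K')\circ\pi\subset A$. Since $A$ is not self-adjoint, some $f\in A$ is
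non-constant on a fibre $E=\pi^{-1}(t_0)$. After multiplying $f$ by a scalar,
we can find $x,y\in E$ with $\max_E|f|=f(x)=1\ne f(y)$.

For $n\ge0$ the compact set $\pi(\{|f|\ge1+2^{-n}\})$ does not contain $t_0$.
Choose a continuous $u_n:K'\to[0,1]$ equal to $1$ on this set and to $0$ at
$t_0$, and put $u=1+2\|f\|\sum_{n\ge0}2^{-n}u_n$. Then $u(t_0)=1$. Moreover
$|f|\le u\circ\pi$, as one sees at a point where $|f|>1$ by considering the
least $n$ with $|f|\ge1+2^{-n}$. Take $f_0=f/(u\circ\pi)$.
\end{proof}

We fix $x$, $y$ and $f_0$ for the rest of the section.

\subsection{Narrowing a strip}

Let $\Sigma=\{z\in\C:|\im z|\le1\}$. The next lemma is the main step.

\begin{lemma}\label{lem=narrow}
For every $c\in(0,1)$ there is $L(c)>0$ with the following property. Let
$E_+\ni x$ and $E_-\ni y$ be subsets of $K$. Assume that for some $L\ge L(c)$
there is $f\in A$ with
\begin{equation}\label{eq=type}
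f(K)\subset\Sigma,\qquad \re f\ge L\textrm{ on }E_+,\qquad
\re f\le-L\textrm{ on }E_-.
\end{equation}
Then there is $\psi\in A$ with $\|\psi\|\le1$, $|\psi|\le1/2$ on $E_+\cup E_-$,
and $\dist(\overline\psi,A)\ge c$.
\end{lemma}

Its proof uses a holomorphic way of truncating the real part.

\begin{lemma}\label{lem=clamp}
For $a>0$ there is a function $\Theta_a$, holomorphic on $\{|\im z|<2\}$, such
that $\Theta_a(\Sigma)\subset\Sigma$ and, for $z\in\Sigma$ and $t\ge0$,
\begin{enumerate}
\item[(a)] $|\Theta_a(z)\mp a|\le2e^{-t}$ if $\pm\re z\ge a+t$;
\item[(b)] $|\Theta_a(z)-z|\le t+3$ if $|\re z|\le a+t$;
\item[(c)] $|\re\Theta_a(z)|\le a+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\ell(z)=\frac4\pi\log(2\cosh\frac{\pi z}4)$ is even and
holomorphic on $\{|\im z|<2\}$. Since
$\tan\arg\cosh(s+it)=\tanh s\,\tan t$, it maps $\Sigma$ into $\Sigma$. If
$z\in\Sigma$ and $\re z\ge0$, then $\ell(z)=z+\frac4\pi\log(1+u)$, where
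$u=e^{-\pi z/2}$ has non-negative real part. Hence
\[
|\ell(z)-z|\le\tfrac4\pi|u|\le2e^{-\re z}.
\]
Put $\Theta_a(z)=\frac12(\ell(z+a)-\ell(z-a))$. This odd function maps $\Sigma$
into $\Sigma$. The last inequality gives (a), and also $|\Theta_a(z)-z|\le2$
when $|\re z|\le a$. These two estimates imply (b) and (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem=narrow}]
Put $b=(1-c)/8$. Choose $N\ge2$ with $2e^{-N}\le b$, and then $\eta\in(0,1/2]$
with $e^{-N\eta}\ge(1+c)/2$. Set $\delta=\eta b/8$ and $L(c)=6/\delta$. Assume
that there is no $\psi$ as in the statement. We shall construct a real-valued
function in $A$ that separates $x$ from $y$.

We first claim that if $f\in A$ satisfies \eqref{eq=type} for some $L>3$, then
there is $f'\in A$ which satisfies \eqref{eq=type} for $L'=(L-3)/(1-\delta)$,
and such that
\begin{equation}\label{eq=step}
|\re f'|\le L'+4,\qquad\textrm{and}\qquad
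\|(1-\delta)f'-f\|\le10\ \textrm{ if }\ |\re f|\le L+4.
\end{equation}
Let $f_1=\Theta_{L-2}\circ f$, which is in $A$ by Runge's theorem. By Lemma
\ref{lem=clamp}, $f_1(K)\subset\Sigma$ and $|\re f_1|\le L$, while
$|f_1\mp(L-2)|\le1/2$ on $E_\pm$. Put
\[
\psi_\pm=\exp\big(N(\mp if_1-1)\big),\qquad\textrm{so that}\qquad
|\psi_\pm|=\exp\big(N(\pm\im f_1-1)\big).
\]
Both functions lie in the unit ball of $A$, and both are bounded by
$e^{-N/2}\le1/2$ on $E_+\cup E_-$. By our assumption there are $g_\pm\in A$
with $\|\overline{\psi_\pm}-g_\pm\|\le c$. The products $h_\pm=\psi_\pm g_\pm$
satisfy
\[
|h_\pm|\le2|\psi_\pm|,\qquad \re h_\pm\ge|\psi_\pm|\,(|\psi_\pm|-c).
\]
Define $f_2=f_1-\frac{i\eta}8(h_+-h_-)$. Then $\|f_2-f_1\|\le\eta/2$.

At a point where $\im f_1\ge1-\eta$ we have $|\psi_+|\ge(1+c)/2$, hence
$\re h_+\ge2b$, and we also have $|h_-|\le2e^{-N}\le b$. So
$0\le\im f_2\le1-\delta$ at this point. In the same way
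$-1+\delta\le\im f_2\le0$ where $\im f_1\le-1+\eta$. At the remaining points
$|\im f_2|\le1-\eta/2$. Thus $|\im f_2|\le1-\delta$ on $K$, and
$f'=f_2/(1-\delta)$ satisfies \eqref{eq=type} for $L'$. The first inequality in
\eqref{eq=step} follows from $|\re f_2|\le L+1/2$ and $\delta\le1/8$. The
second follows from Lemma \ref{lem=clamp}(b) with $t=6$. This proves the claim.

Now start from the given function $f^{(0)}$ and the given $L_0\ge6/\delta$, and
apply the claim repeatedly. We get functions $f^{(n)}$ and numbers $L_n$ with
$(1-\delta)^nL_n\ge L_0-3/\delta\ge3/\delta$. In particular $L_n>3$, so the
process never stops. By \eqref{eq=step}, the functions
$u_n=(1-\delta)^nf^{(n)}$ satisfy $\|u_{n+1}-u_n\|\le10(1-\delta)^n$ for
$n\ge1$. They therefore converge to some $u\in A$. Since
$|\im u_n|\le(1-\delta)^n$, the function $u$ is real-valued. But
$u(x)\ge3/\delta$ and $u(y)\le-3/\delta$, which contradicts Lemma
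\ref{lem=points}.
\end{proof}

\subsection{Localization near the peak set}

Put $P=\{f_0=1\}$.

\begin{lemma}\label{lem=local}
For all $\eps,r>0$ there is $\phi$ in the unit ball of $A$ such that $\phi=0$
on $P$, $|\phi|\le\eps$ on $\{|1-f_0|\ge r\}$, and
$\dist(\overline\phi,A)\ge1-\eps$.
\end{lemma}

\begin{proof}
We may decrease $r$, so assume that $E_-=\{|1-f_0|\ge r\}$ contains $y$. Let
$E_+=P$. Choose $m\geq1$ with $2^{-m}\le\eps$, and then $c\in(0,1)$ with
$c-(2m+2)(1-c)>1-\eps$.

For $s>0$, the function $-\frac2\pi\log(1+s-f_0)$ is in $A$ and takes values in
$\Sigma$. Its real part is at most $-\frac2\pi\log r$ on $E_-$, and equals
$-\frac2\pi\log s$ on $E_+$. If $s$ is small, a real translate of it satisfies
\eqref{eq=type} with $L\ge L(c)$. Let $\psi$ be given by Lemma
\ref{lem=narrow}. By the Hahn--Banach theorem there is $\mu\in A^\perp$ of norm
$1$ with $\int\overline\psi\,d\mu\ge c$. Then
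$\int(1-|\psi|)\,d|\mu|\le1-c$, and hence $|\mu|(P)\le2(1-c)$.

For $t>0$ let $\chi_t=((1-f_0)/2)^t$. This function is in the unit ball of $A$,
it vanishes on $P$, and it tends to $1$ off $P$ as $t\to0$. The measure
$\psi^{m-1}\mu$ is in the unit ball of $A^\perp$. Testing against it gives
\[
\liminf_{t\to0}\dist(\overline{\psi^m\chi_t},A)
\ge\Big|\int_{K\setminus P}|\psi|^{2m-2}\,\overline\psi\,d\mu\Big|
\ge c-2m(1-c)-2(1-c),
\]
where we used $1-|\psi|^{2m-2}\le2m(1-|\psi|)$. So $\phi=\psi^m\chi_t$ works
for small $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop=sequence}]
Put $\eps_n=4^{-n}$ and $r_1=3$. Given $r_n$, let $\psi_n$ be the function of
Lemma \ref{lem=local} for $\eps_n$ and $r_n$. Since $\psi_1,\dots,\psi_n$
vanish on $P$, we can choose $0<r_{n+1}\le r_n/2$ such that
$\sum_{j\le n}|\psi_j|\le\eps_{n+1}$ on $\{|1-f_0|<r_{n+1}\}$. Set
$\phi_n=(1-2\eps_n)\psi_n$, so that $\dist(\overline{\phi_n},A)\to1$.

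All the $\phi_j$ vanish on $P$. Any other point satisfies
$r_{n+1}\le|1-f_0|<r_n$ for some $n$. At such a point
\[
\sum_j|\phi_j|\le\eps_n+(1-2\eps_n)+\sum_{j>n}\eps_j\le1.\qedhere
\]
\end{proof}

\section{Copies of $H^\infty$}\label{sec=copies}

We keep the algebra $A$ of section \ref{sec=functions}. Take the sequence of
Proposition \ref{prop=sequence} and multiply its $n$-th term by $n/(n+1)$. We
still denote the result by $(\phi_n)$. Now $\|\phi_n\|<1$, so
$g\circ\phi_n\in A$ for every $g\in H^\infty$.

Choose $\mu_n\in A^\perp$ of norm $1$ with $\int\overline{\phi_n}\,d\mu_n\to1$,
and let $\nu_n=|\mu_n|$. By the Cauchy--Schwarz inequality,
\[
\|\mu_n-\phi_n\nu_n\|^2\le2-2\re\int\overline{\phi_n}\,d\mu_n\to0.
\]
Consequently, for every bounded sequence $(f_n)$ in $A$,
\begin{equation}\label{eq=annihilate}
\int\phi_nf_n\,d\nu_n\to0,\qquad\textrm{and}\qquad
\int(1-|\phi_n|)\,d\nu_n\to0.
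\end{equation}

\subsection{A Cauchy transform}

Let $\U$ be a free ultrafilter on $\N$. For a bounded sequence $(f_n)$ in $A$
and $z\in\D$, define
\[
R_\U[f_n](z)=\lim_\U\int\frac{f_n}{1-z\overline{\phi_n}}\,d\nu_n
=\sum_{k\ge0}z^k\lim_\U\int f_n\overline{\phi_n}^{\,k}\,d\nu_n.
\]
This holomorphic function does not change if $f_n$ is modified by a bounded
sequence whose $L^1(\nu_n)$-norms tend to $0$ along $\U$.

\begin{lemma}\label{lem=cauchy}
The map $R_\U$ is a contraction from $\ell_\infty(A)$ to $H^\infty$. It
satisfies $R_\U[1]=1$, and $R_\U[(g\circ\phi_n)f_n]=g\,R_\U[f_n]$ for every
$g\in H^\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq=annihilate}, $\int\phi_n^k\,d\nu_n\to0$ for $k\ge1$. Taking
conjugates gives $R_\U[1]=1$. Next, the function
\[
p_{n,z}=\frac1{1-z\overline{\phi_n}}+\frac{\overline z\phi_n}{1-\overline z\phi_n}
=\re\frac{1+z\overline{\phi_n}}{1-z\overline{\phi_n}}
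\]
is positive. Since $f_n/(1-\overline z\phi_n)$ is a bounded sequence in $A$,
\eqref{eq=annihilate} gives $R_\U[f_n](z)=\lim_\U\int f_np_{n,z}\,d\nu_n$. In
particular $\int p_{n,z}\,d\nu_n\to1$ along $\U$, and $R_\U$ is a contraction.

Comparing Taylor coefficients and using both parts of \eqref{eq=annihilate}, we
get $R_\U[\phi_nf_n]=zR_\U[f_n]$. This proves the last identity when $g$ is a
polynomial. In general write $g=p+z^Ng_1$, with $p$ a polynomial and
$g_1\in H^\infty$. The difference of the two sides is then divisible by $z^N$.
As $N$ is arbitrary, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm=expectation}]
Identify $L^\infty(\Omega,m)$ with $C(K)$. The series $\phi=\sum_n\phi_n$
converges boundedly almost everywhere, so $\phi\in A$. Because of the factors
$n/(n+1)$, we have $|\phi|<1$ almost everywhere. For $g\in H^\infty$, the
function $g\circ\phi$ is the bounded almost everywhere limit of $g(r\phi)$ as
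$r\uparrow1$, so it is in $A$.

The inequality $|\phi-\phi_n|\le1-|\phi_n|$ holds almost everywhere, hence
everywhere on $K$. Thus $\int|\phi-\phi_n|\,d\nu_n\to0$. Let $Rf$ be the image
under $R_\U$ of the constant sequence $f$. By Lemma \ref{lem=cauchy}, $R$ is a
unital contraction and $R(\phi f)=R_\U[\phi_nf]=zRf$. Writing $g=p+z^Ng_1$ as
before, we deduce that $R((g\circ\phi)f)=g\,Rf$. The case $f=1$ gives
$R(g\circ\phi)=g$, which implies the last assertion.
\end{proof}

\subsection{Algebras complemented in their bidual}

Without a weak$^*$ topology on $A$, the sum of a series has to be taken in
$A^{**}$ and projected back. The projection could change the integrals against
the measures $\nu_n$. We avoid this by using almost disjoint sets, as in
Whitley's proof \cite{Whitley} that $c_0$ is not complemented in $\ell_\infty$.

\begin{prop}\label{prop=factor}
Let $Y$ be a closed separable subspace of $\X_0$. The inclusion $Y\to\X$
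factors through $\ell_\infty(A)$. If $A$ is complemented in $A^{**}$, it also
factors through $A$.
\end{prop}

\begin{proof}
Re-index the sequences $(\phi_n)$ and $(\nu_n)$ by the pairs $n=(L,j)$ with
$1\le L\le j$. For an ultrafilter $\U$ in the variable $j$, write $R_{L,\U}$
for the map of Lemma \ref{lem=cauchy} along the indices $(L,j)$. For
$g=(g_L)\in\X_0$ we have
\begin{equation}\label{eq=recover}
R_{L,\U}[g_L\circ\phi_{L,j}]=g_L.
\end{equation}
So $g\mapsto(g_L\circ\phi_{L,j})_{L,j}$, followed by $(R_{L,\U})_L$, gives the
first factorization.

Now let $Q:A^{**}\to A$ be a bounded projection. By the Schwarz lemma,
$|g_L\circ\phi_{L,j}|\le\|g\|\,|\phi_{L,j}|$. Hence for every $D\subset\N$ the
series
\[
S_Dg=\sum_{j\in D}\ \sum_{L\le j}g_L\circ\phi_{L,j}
\]
converges pointwise on $K$, with partial sums bounded by $\|g\|$. It defines an
element of $A^{**}$ of norm at most $\|g\|$, whose value at a measure is the
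integral of the pointwise sum.

Fix $g$, and a measure $\sigma$ of the form $\overline{\phi_n}^{\,k}\nu_n$ with
$k\ge0$. The set function
\[
\lambda(D)=\langle QS_Dg-S_Dg,\sigma\rangle
\]
is finitely additive and bounded, and it vanishes on finite sets. So
$\sum_i|\lambda(D_i)|$ is bounded over all finite families of sets $D_i$ with
pairwise finite intersections. Take an uncountable family of infinite subsets
of $\N$ with pairwise finite intersections. Then $\lambda$ vanishes on all but
countably many of its members. There are countably many measures $\sigma$, and
$Y$ is separable. We can therefore choose an infinite set $D$ such that
$\lambda(D)=0$ for all these $\sigma$ and all $g\in Y$.

Let $\U$ be a free ultrafilter containing $D$. Define $S=QS_D:Y\to A$, and
define $R:A\to\X$ by $Rf=(R_{L,\U}[f])_L$. By the choice of $D$, the $k$-th
Taylor coefficient of $(RSg)_L$ is
\[
\lim_{j\to\U}\int(S_Dg)\,\overline{\phi_{L,j}}^{\,k}\,d\nu_{L,j}.
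\]
For $j\in D$ with $j\ge L$ we have
$|S_Dg-g_L\circ\phi_{L,j}|\le\|g\|(1-|\phi_{L,j}|)$ on $K$. By
\eqref{eq=annihilate} and \eqref{eq=recover}, it follows that $RSg=g$.
\end{proof}

\section{Failure of the compact approximation property}\label{sec=failure}

In this section we prove Theorem \ref{thm=compact}, and then the main results.
Integrals over tori are taken with respect to the Haar probability measure.
Let $Z=\N\times\T$. We regard a bounded sequence of analytic polynomials both
as an element of $\X$ and as a function on $Z$. For a kernel $F$ on $Z\times Z$
we write $F_{L,z}$ for the function $F(\cdot,(L,z))$.

\begin{prop}\label{prop=kernel}
There are a kernel $F$ on $Z\times Z$ and numbers $\delta_n\to0$ with the
following properties.
\begin{enumerate}
\item[(a)] The functions $F_{L,z}$ form a relatively compact subset of $\X_0$.
For each $L$, the map $z\mapsto F_{L,z}$ is a trigonometric polynomial with
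coefficients in $\X_0$.
\item[(b)] For each $L$, $\big|\int F((L,z),(L,z))\,dz\big|\ge3/4$.
\item[(c)] For $n<L$ there is a decomposition
$F_{L,z}=\sum_ib_i(z)a_i+G_z$. Here the sum is finite, $a_i\in\X_0$, the $b_i$
are analytic polynomials vanishing at $0$, $\|G_z\|\le2$, and
$\int|G_z(\zeta)|\,dz\le\delta_n$ for every $\zeta\in Z$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm=compact} using Proposition \ref{prop=kernel}]
Let $\mathcal K$ be the closure of $\{F_{L,z}\}$. Let $Y$ be the closed span of
$\mathcal K$ and of the countably many elements $a_i$ that occur in (c). For a
bounded operator $T:Y\to\ell_\infty(L^\infty(\T))$, put
\[
\beta_L(T)=\int(TF_{L,z})_L(z)\,dz.
\]
This makes sense because $z\mapsto F_{L,z}$ is a trigonometric polynomial, and
we have $|\beta_L(T)|\le\sup_{f\in\mathcal K}\|Tf\|$. By (b), the inclusion
$\iota$ satisfies $|\beta_L(\iota)|\ge3/4$. It is therefore enough to show that
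$\beta_L(T)\to0$ when $T:Y\to\X$ is compact.

Let $\eps>0$. Since $\ell_\infty(L^\infty(\T))$ has the AP, there is a finite
rank operator $T'=\sum_r\xi_r\otimes f_r$, with $\xi_r\in Y^*$ and
$f_r\in\ell_\infty(L^\infty(\T))$, such that $\|T-T'\|\le\eps$. Let $n<L$, and
use (c). Each product $b_i\cdot(Ta_i)_L$ lies in $H^\infty_0$, so it has
integral zero. Hence
\begin{align*}
|\beta_L(T)|=\Big|\int(TG_z)_L(z)\,dz\Big|
&\le2\eps+\sum_r\Big|\xi_r\Big(\int(f_r)_L(z)\,G_z\,dz\Big)\Big|\\
&\le2\eps+\delta_n\sum_r\|\xi_r\|\,\|f_r\|.
\end{align*}
Taking $n=L-1$ and letting $L\to\infty$ gives $\limsup_L|\beta_L(T)|\le2\eps$.
\end{proof}

\subsection{Labelled trees}

We first build the kernel on a family of finite dimensional tori. For $k\ge1$
put
\[
m_k=2^{k+4},\qquad d_k=4m_{k+1},\qquad q_k=2^{2k+13}.
\]
Consider the rooted tree in which each vertex $v$ of depth $|v|=k-1$ has $m_k$
children $v1,\dots,vm_k$. Let $V_L$ be the set of vertices of depth between $1$
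and $L$. Put $\Omega_L=\T^{V_L}$ and $\Omega=\bigsqcup_{L\ge1}\Omega_L$.

Order $V_L$ so that every vertex comes after its descendants, and so that the
subtree of $vi$ comes before the subtree of $vj$ when $i<j$. A frequency in
$\Z^{V_L}$ is \emph{positive} if it is non-zero and its last non-zero entry is
positive. A bounded Borel function on $\Omega_L$ is \emph{analytic} if its
Fourier transform is supported on the positive frequencies. For example, if
$h\in H^\infty_0$ and $b$ depends only on the coordinates that precede $u$,
then $b(\omega)h(\omega_u)$ is analytic. A function on $\Omega$ is analytic if
it is so on each $\Omega_L$.

For each $k$, divide $\T$ into $q_k$ half-open arcs of equal length, indexed by
the field $\F_{q_k}$. A \emph{word of depth $k$} is either a sequence of
$m_{k+1}$ elements of $\F_{q_{k+1}}^2$ or the extra symbol $*$. Since
$q_{k+1}\le q_k^2$, there are at most $q_k^{d_k}+1$ such words. We can thus
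assign to them distinct polynomials $P_c$ over $\F_{q_k}$ of degree at most
$d_k$.

For $\omega\in\Omega_L$ and $v\in V_L$ we define a word $c_v$ and a label
$x_v$, starting from the deepest vertices. If $|v|=L$, then $c_v=*$. Otherwise
$c_v$ is the sequence of labels of the children of $v$. In both cases
\[
x_v=(a,P_{c_v}(a))\in\F_{q_k}^2,
\]
where $k=|v|$ and $a$ is the index of the arc that contains $\omega_v$.

For two distinct words $c,c'$ of depth $k$, let $I(c,c')$ be the union of the
arcs whose index $a$ satisfies $P_c(a)=P_{c'}(a)$. Its measure is at most
$d_k/q_k=1/(4m_k)$.

If $I$ is a non-empty finite union of arcs, of measure $|I|<1$, put
\[
u_I(z)=\frac1{|I|}\int_I\frac{t+z}{t-z}\,dt,\qquad h_I=\frac{u_I-1}{u_I+1}.
\]
Then $u_I(0)=1$, $\re u_I>0$ on $\D$, and $\re u_I=1/|I|$ in the interior of
$I$. Also $|u_I|\to\infty$ at the boundary points of $I$. Thus $h_I$ is in the
disc algebra, and
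\begin{equation}\label{eq=peak}
h_I(0)=0,\qquad|h_I|\le1,\qquad|1-h_I|\le2|I|\ \textrm{ on }I.
\end{equation}
We put $h_\emptyset=0$.

\subsection{The telescoping sum}

Let $\omega\in\Omega_L$ and $\omega'\in\Omega_{L'}$, and put $l=\min(L,L')$.
Primes indicate the words and labels of $\omega'$. For a vertex $u$ other than
the root, let $e_u=1$ if $|u|\le l$ and $x_u=x'_u$, and let $e_u=0$ otherwise.
For $|v|=k-1$ put
\[
s_v=\frac1{m_k}\sum_{j=1}^{m_k}\prod_{i\le j}e_{vi},\qquad
w_{vj}=\frac{w_v}{m_k}\prod_{i<j}e_{vi},
\]
with $w_v=1$ at the root. Then $0\le s_v\le1$, and $s_v=0$ when $|v|\ge l$. The
weights $w_v$ of a given depth have sum at most $1$. For $1\le|u|\le l$ define
\[
\Psi_u=\begin{cases}
(1-s_u)\,h_I(\omega_u)\,h_I(\omega'_u)&\textrm{if }c_u\ne c'_u,
\textrm{ with }I=I(c_u,c'_u),\\
0&\textrm{if }c_u=c'_u\ne*,\\
h_J(\omega_u)&\textrm{if }c_u=c'_u=*,
\textrm{ with $J$ the arc containing }\omega'_u.
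\end{cases}
\]
For $|u|>l$ put $\Psi_u=0$. Finally let $r_u=e_u-s_u-\Psi_u$, and define
kernels on $\Omega\times\Omega$ by
\[
t_k=\sum_{|v|=k}w_vs_v,\qquad D_k=\sum_{|u|=k}w_u\Psi_u,\qquad
E_k=\sum_{|u|=k}w_ur_u.
\]

\begin{lemma}\label{lem=telescope}
For $k\ge1$ we have $t_{k-1}=t_k+D_k+E_k$ and $|E_k|\le2/m_k$.
\end{lemma}

\begin{proof}
By the definitions of $s_v$ and $w_{vj}$, $t_{k-1}=\sum_{|u|=k}w_ue_u$. This
gives the identity.

Let $|u|=k$. If $e_u=0$, then $|r_u|\le s_u+(1-s_u)=1$. We claim that
$|r_u|\le1/m_k$ if $e_u=1$. If $c_u\ne c'_u$, the equality of the labels forces
both $\omega_u$ and $\omega'_u$ to lie in $I=I(c_u,c'_u)$. By \eqref{eq=peak},
\[
|r_u|=(1-s_u)\,|1-h_I(\omega_u)h_I(\omega'_u)|\le4|I|\le1/m_k.
\]
If $c_u=c'_u\ne*$, then $s_u=1$ and $r_u=0$. If $c_u=c'_u=*$, then $s_u=0$ and
$\omega_u\in J$, so $|r_u|\le2/q_k\le1/m_k$.

The vertices with $e_u=1$ therefore contribute at most $1/m_k$ to $|E_k|$.
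Among the children of a given vertex $v$, only the first one with $e_u=0$ can
have both $e_u=0$ and $w_u\ne0$. Its weight is at most $w_v/m_k$. So the
vertices with $e_u=0$ also contribute at most $1/m_k$.
\end{proof}

Say that a kernel has \emph{finite rank} if it is a finite sum of products
$a(\omega)b(\omega')$ of bounded Borel functions.

\begin{lemma}\label{lem=analytic}
The kernels $t_k$, $D_k$ and $E_k$ have finite rank on $\Omega\times\Omega$,
and $D_k$ is analytic in $\omega$. If $L'>k$, the restriction of $D_k$ to
$\Omega\times\Omega_{L'}$ is a finite sum of products $a(\omega)b(\omega')$
with both $a$ and $b$ analytic.
\end{lemma}

\begin{proof}
For a fixed $k$, these kernels involve finitely many labels, each with finitely
many possible values (we count ``undefined'' as a value), and finitely many
functions $h_I(\omega_u)$ and $h_I(\omega'_u)$. So they have finite rank.

The quantities $w_u$, $s_u$, $c_u$ and $c'_u$ depend only on the labels of the
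children of $u$, and on those of the elder siblings of $u$ and of its
ancestors. All these labels are functions of coordinates that precede $u$. Sum
over their possible values. This writes $w_u\Psi_u$ as a finite sum of products
$a(\omega)b(\omega')$, in which $a$ is $h_I(\omega_u)$ times a function of the
preceding coordinates, and is therefore analytic. If $L'>k$, then $c'_u\ne*$,
so the third case in the definition of $\Psi_u$ does not occur. The factors $b$
then have the same form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop=kernel}]
On $\Omega_L\times\Omega_{L'}$ we have $t_k=0$ for $k\ge l$, and $D_k=E_k=0$
for $k>l$. By Lemma \ref{lem=telescope} we can define
\[
F^0=\sum_{k\ge1}D_k=t_0-\sum_{k\ge1}E_k.
\]
The first expression shows that $F^0$ is analytic in $\omega$, and that it has
finite rank on $\Omega\times\Omega_{L'}$ for each $L'$. Since
$\sum_k2/m_k=1/8$, the second shows that $F^0$ is a uniform limit of finite
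rank kernels on $\Omega\times\Omega$. On the diagonal $t_0=1$, so
\begin{equation}\label{eq=diagonal}
|F^0(\omega,\omega)-1|\le1/8.
\end{equation}
Moreover the kernel
\[
G^0_n=F^0-\sum_{k\le n}D_k=t_n-\sum_{k>n}E_k
\]
is bounded by $2$. For $|v|=n$ we have
$w_vs_v\le e_{v1}/(m_1\cdots m_n)$. For fixed $\omega$, the equality $e_{v1}=1$
confines $\omega'_{v1}$ to a single arc. Hence for $L'>n$,
\begin{equation}\label{eq=diffuse}
\int_{\Omega_{L'}}|G^0_n(\omega,\omega')|\,d\omega'
\le\delta_n:=\frac1{q_{n+1}}+\sum_{k>n}\frac2{m_k}.
\end{equation}

It remains to pass from $\Omega_L$ to $\T$. Enumerate $V_L$ in its order. Let
$\kappa_d$ be the product Fej\'er kernel on $\Omega_L$ of degree $d$ in each
variable, and let $N=2d+1$. For a bounded Borel function $f$ on $\Omega_L$ put
\[
(\Phi_Lf)(z)=(\kappa_d*f)(z^N,z^{N^2},z^{N^3},\dots).
\]
If a non-zero frequency $(n_i)$ has entries in $[-2d,2d]$, then $\sum_in_iN^i$
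is non-zero and has the sign of the last non-zero entry. It follows that
$\Phi_L$ is positive, unital and preserves integrals, and that it maps analytic
functions to polynomials in $H^\infty_0$. It also follows that
\[
\int_\T(\Phi_La)(\Phi_Lb)=\int_{\Omega_L}(\kappa_d*a)(\kappa_d*b)
\longrightarrow\int_{\Omega_L}ab\qquad(d\to\infty).
\]
Since $F^0$ has finite rank on $\Omega_L\times\Omega_L$, we can choose $d=d(L)$
such that the integral of $(\Phi_L\otimes\Phi_L)F^0$ over the diagonal is
within $1/8$ of that of $F^0$.

Let $F$ be the kernel on $Z\times Z$ obtained by applying the maps $\Phi_L$ to
$F^0$ in both variables. It is a uniform limit of finite rank kernels, so the
set $\{F_{L,z}\}$ is totally bounded. The rest of (a) follows from the
corresponding properties of $F^0$. Property (b) follows from
\eqref{eq=diagonal}. For (c), apply the same maps to
$F^0=\sum_{k\le n}D_k+G^0_n$, and use Lemma \ref{lem=analytic} and
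\eqref{eq=diffuse}.
\end{proof}

\subsection{Proofs of the main results}

Let $Y$ and $\mathcal K$ be as in Theorem \ref{thm=compact}. Suppose that the
inclusion $Y\to\X$ factors as $RS$ through a Banach space $X$. Then $X$ does
not have the CAP. Indeed, if a compact operator $T$ on $X$ were close enough to
the identity on $S(\mathcal K)$, then $RTS$ would contradict Theorem
\ref{thm=compact}.

\begin{proof}[Proof of Theorem \ref{thm=dual}]
If $A$ is not self-adjoint, Proposition \ref{prop=factor} gives such a
factorization with $X=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm=manifold}]
By Montel's theorem, $H^\infty(M)$ is a weak$^*$ closed subalgebra of
$L^\infty(M)$, and in particular a dual space. The conjugate of a non-constant
holomorphic function on $M$ is not holomorphic, so this algebra is not
self-adjoint. Theorem \ref{thm=dual} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm=UAP}]
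If $A$ is self-adjoint, then $A$ and $\ell_\infty(A)$ are commutative unital
$C^*$-algebras, so (ii) and (iv) hold. By \eqref{eq=implications}, (ii) implies
(iii).

Suppose that $A$ is not self-adjoint. Then (iv) fails by the first part of
Proposition \ref{prop=factor}. The bidual $A^{**}$ is a weak$^*$ closed unital
subalgebra of the commutative $C^*$-algebra $C(K)^{**}$. It is not
self-adjoint, because $A^{**}\cap C(K)=A$. So (iii) fails by Theorem
\ref{thm=dual}.
\end{proof}

\begin{rem}
The projection in Theorem \ref{thm=expectation} is contractive, so quantitative
results for the disc also transfer without loss. For example, Szwedek
\cite[Theorem 2]{Szwedek} found a sequence of unit vectors in $H^\infty$ such
that a finite rank operator moving the first $n$ of them by at most $1/2$ has
norm at least $c\sqrt n$, with $c>0$ absolute. The same holds, with the same
$c$, in every weak$^*$ closed unital subalgebra of $L^\infty$ that is not
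self-adjoint.
\end{rem}

\end{document}
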